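# The exact ellipticity condition for bilinear and multilinear embeddings in Orlicz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovač and Škreb proved a dimension-free bilinear embedding for complex divergence-form operators on $\mathbb R^d$, for a class of smooth superquadratic Young functions. We determine the exact ellipticity exponent that such an embedding requires, for every Orlicz space and every rearrangement-invariant space. Our upper bounds hold on arbitrary open sets, for coefficients that are merely measurable in time, and for any number of functions. They provide the multilinear Orlicz embedding left open by Kovač and Škreb. They also prove the trilinear embedding proposed by Carbonaro, Dragičević, Kovač and Škreb, under weaker hypotheses than those proposed.

## 1. Introduction

### 1.1. Setting

Let $\Omega\subseteq\mathbb R^d$ be open. We write $\iint$ for integration over $(0,\infty)\times\Omega$ or an indicated subset, and $p'$ for the exponent conjugate to $p$. For a bounded measurable $A:(0,\infty)\times\Omega\to\mathbb C^{d\times d}$ and $1\le p\le\infty$, put, following [CD1],

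$$\Delta_p(A)=\operatorname*{ess\,inf}_{t,x}\ \min_{|\xi|=1}\operatorname{Re}\big\langle A(t,x)\xi,\ \xi+(1-2/p)\bar\xi\big\rangle .$$

The matrix $A$ is *$p$-elliptic* if $\Delta_p(A)>0$, and *elliptic* if it is $2$-elliptic.

Multiplying $\xi$ by unimodular scalars shows that one may instead minimize $\operatorname{Re}\langle A\xi,\xi\rangle-|1-2/p|\,|\langle A\xi,\bar\xi\rangle|$. So $\Delta_p(A)$ is a nonincreasing, $\|A\|_\infty$-Lipschitz function of $|1-2/p|$. We always have $\Delta_\infty(A)\le0$, with equality for real elliptic $A$. Also $\Delta_p(e^{i\phi}I)=\cos\phi-|1-2/p|$.

Fix $n\ge2$ and elliptic matrices $A_1,\dots,A_n$. Put

$$\lambda=\min_j\Delta_2(A_j),\qquad \Lambda=\max_j\|A_j\|_\infty,\qquad \kappa=\frac\Lambda\lambda,\qquad K=\begin{cases}\kappa,&n=2,\\ \kappa^2,&n\ge3.\end{cases}$$

For closed $\Sigma\subseteq\partial\Omega$, define two subspaces of $H^1(\Omega)$:

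- $W_\Sigma$ is the closure of $C_c^\infty(\mathbb R^d\setminus\Sigma)|_\Omega$;
- $\widetilde W_\Sigma$ is the closure of $\{y\in H^1(\Omega):\operatorname{dist}(\operatorname{supp}y,\Sigma)>0\}$.

We fix form domains $V_1,\dots,V_n$, either all of the form $W_{\Sigma_j}$ or all of the form $\widetilde W_{\Sigma_j}$, with arbitrary $\Sigma_j$. This covers Dirichlet, Neumann and mixed conditions. For $n=2$ it is Assumption BE of [MP].

For $f_j\in L^2(\Omega)$, let $u_j\in L^2_{\rm loc}([0,\infty);V_j)\cap H^1_{\rm loc}([0,\infty);V_j^*)$ be the variational solution [DL, Ch. XVIII] of

$$\partial_tu_j=\operatorname{div}(A_j\nabla u_j),\qquad u_j(0)=f_j .$$

For time-independent $A_j$ this is the semigroup orbit $T^{A_j}_tf_j$. We study

$$\mathcal I(f_1,\dots,f_n)=\iint|\nabla u_1|\,|\nabla u_2|\,|u_3|\cdots|u_n| .$$

Throughout, $C$ denotes absolute constants and $C_n$ denotes constants depending only on $n$. We do not optimize their values.

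### 1.2. Previous results

The following dimension-free results concern time-independent coefficients.

**Bilinear, Lebesgue spaces.** Extending the real case [DV], Carbonaro and Dragičević [CD1] proved on $\mathbb R^d$ that
$$\mathcal I(f,g)\le \frac{20\,\kappa}{\min_j\Delta_p(A_j)}\|f\|_p\|g\|_{p'}$$
for $p$-elliptic $A_1,A_2$. They also showed that no dimension-free bound holds for the pair $e^{\pm i\phi}I$ when $\Delta_p<0$. Open sets are treated in [CD2], and lower-order terms in [MP] and the papers cited there.

**Bilinear, Orlicz spaces.** Kovač and Škreb [KS] proved on $\mathbb R^d$ that
$$\mathcal I(f,g)\le \frac{40\,D(\Phi)\,\kappa}{\min_j\Delta_p(A_j)}\|f\|_\Phi\|g\|_{\Phi_*},\qquad p=1+\sup_{s>0}\frac{s\Phi''(s)}{\Phi'(s)}, \tag{1}$$
for $p$-elliptic $A_1,A_2$. Here $\Phi_*$ is the complementary function. They assume that $\Phi$ is $C^2$, that $\Phi'$ is strictly convex, and that $1<\inf s\Phi''/\Phi'\le\sup s\Phi''/\Phi'<\infty$. The factor $D(\Phi)\ge1$ is unbounded even for fixed $p$. They remark that it is unclear how even to formulate a multilinear Orlicz embedding.

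**Trilinear.** Carbonaro, Dragičević, Kovač and Škreb [CDKS] bounded $\mathcal I$ on $L^{r_1}\times L^{r_2}\times L^{r_3}$, $\sum1/r_j=1$, when all three matrices are $\max_jr_j$-elliptic. On $\mathbb R^d$ they needed only:

$(\star)$ each $A_j$ is $r_j$-elliptic, and $A_1,A_2$ are also $(1+r_1/r_2)$-elliptic.

In [CDKS, §1.6] they suggest that $(\star)$ suffices on every open set, and that it could be optimal. Improving their theorem on open sets is still described as a long-term aim in [MP].

Bilinear bounds on $\mathbb R^d$ with dimension-dependent constants follow from conical square function estimates; see [AHM], and [AMP] for time-dependent coefficients.

### 1.3. New results

Let $X$ be a rearrangement-invariant (r.i.) Banach function space on $(0,\infty)$ in the sense of [BS], with associate space $X'$. For $f$ on $\Omega$ put $\|f\|_X=\|f^*\|_X$, where $f^*$ is the decreasing rearrangement of $|f|$. Let $h_X(t)$ be the norm of $F\mapsto F(\cdot/t)$ on $X$. The Boyd indices $\underline\alpha_X\le\overline\alpha_X$ are the limits of $\log h_X(t)/\log t$ as $t\to0$ and $t\to\infty$. Define $p_X\in[2,\infty]$ by

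$$1/p_X=\min\{\underline\alpha_X,\ 1-\overline\alpha_X\}.$$

For an Orlicz space $X=L^\Phi$, the associate space is $L^{\Phi_*}$, with equivalent norms. By [B], $p_X$ is then the infimum of those $p\ge2$ for which there is a constant $c$ with

$$c^{-1}t^{p'}\Phi(s)\le\Phi(ts)\le c\,t^p\Phi(s)\qquad(s>0,\ t\ge1). \tag{2}$$

**Theorem 1 (the exact condition).** *Let $n=2$ and let $X$ be any r.i. space.*

*(a) If $A_1,A_2$ are $p_X$-elliptic, then*
$$\mathcal I(f,g)\le N\|f\|_X\|g\|_{X'}, \tag{3}$$
*where $N$ depends only on $X$, $\lambda$, $\Lambda$ and $\min_j\Delta_{p_X}(A_j)$.*

*(b) Let $\Omega=\mathbb R^d$, $A_1=e^{i\phi}I$ and $A_2=e^{-i\phi}I$, with $|\phi|<\pi/2$. Let $N_d$ be the best constant in (3) for $f,g\in C_c^\infty$, and put $\psi=\arccos(1-2/p_X)$. If these matrices are not $p_X$-elliptic, that is, if $|\phi|\ge\psi$, then $N_d\to\infty$ as $d\to\infty$. Otherwise*
$$\liminf_{d\to\infty}N_d\ge\frac1{2\sin(\psi-|\phi|)} .$$

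Thus, for $2\le p<\infty$, a dimension-free embedding on $X\times X'$ holds for all $p$-elliptic pairs **if and only if** $p\ge p_X$. Part (b) includes the borderline case $\Delta_{p_X}=0$, which [CD1] does not cover even for $L^p$.

For example, $\Phi(s)=s^r\log(e+s)$ has $p_X=\max\{r,r'\}$ for every $1<r<\infty$. Estimate (1) excludes $r=2$, and for $r>2$ it requires an exponent larger than $r$. The function $s^{3/2}+s^3$, also excluded from (1), has $p_X=3$.

For $2\le p<\infty$, let $\mathcal Y_p$ be the class of convex $\Phi:[0,\infty)\to[0,\infty)$ that vanish exactly at $0$ and satisfy (2) with $c=1$.

**Theorem 2 (multilinear Orlicz embedding).** *Let $\Phi_j\in\mathcal Y_{p_j}$ satisfy $\prod_{j=1}^n\Phi_j^{-1}(\sigma)\le\Gamma\sigma$ for all $\sigma>0$. If $\delta=\min_j\Delta_{p_j}(A_j)>0$, then*
$$\mathcal I(f_1,\dots,f_n)\le\frac{C_n\Gamma K}{\delta}\sum_j\int_\Omega\Phi_j(|f_j|).$$
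*Consequently $\mathcal I\le C_n\Gamma K\delta^{-1}\prod_j\|f_j\|_{\Phi_j}$, with Luxemburg norms.*

We record two special cases.

**The bilinear case.** Let $\Phi\in\mathcal Y_p$. Taking Legendre transforms in (2) gives $\Phi_*\in\mathcal Y_p$, and Young's inequality gives $\Phi^{-1}(\sigma)\Phi_*^{-1}(\sigma)\le2\sigma$. Hence, for $p$-elliptic $A_1,A_2$,
$$\mathcal I(f,g)\le\frac{C\,\kappa}{\min_j\Delta_p(A_j)}\|f\|_\Phi\|g\|_{\Phi_*}. \tag{4}$$
Every $\Phi$ admitted in (1) lies in $\mathcal Y_p$. Indeed, $2\Phi'\le(s\Phi')'\le p\Phi'$ integrates to $2\Phi\le s\Phi'\le p\Phi$. So (4) extends (1) and replaces $40D(\Phi)$ by an absolute constant. For fixed $p>2$, Theorem 1(b) shows that the order $1/\Delta_p$ is optimal.

**The Lebesgue case.** Let $1<r_j<\infty$ and $\sum1/r_j=1$. If each $A_j$ is $r_j$-elliptic, then on every open set
$$\mathcal I(f_1,\dots,f_n)\le\frac{C_nK}{\min_j\Delta_{r_j}(A_j)}\prod_j\|f_j\|_{r_j}. \tag{5}$$
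So $(\star)$ does suffice on every open set, and its second half is unnecessary. For $(r_1,r_2,r_3)=(10,2,5/2)$, say, $A_2$ need only be elliptic. In [CDKS] it must be $6$-elliptic on $\mathbb R^d$ and $10$-elliptic on a general open set. Section 5.2 shows that the hypotheses of (5) are sharp.

The last result needs only $\Delta_p\ge0$. Put $f^{**}(s)=\frac1s\int_0^sf^*$ and
$$\mathcal M_pf(s)=\Big(\frac1s\int_0^s(f^*)^{p'}\Big)^{1/p'}+\Big(\frac1s\int_s^\infty(f^*)^p\Big)^{1/p},\qquad \mathcal M_\infty f=f^{**}+f^*.$$

**Theorem 3 (rearrangement inequality).**

*(a) If $2<p_j\le\infty$ and $\Delta_{p_j}(A_j)\ge0$ for each $j$, then*
$$\mathcal I(f_1,\dots,f_n)\le\frac{C_nK}\lambda\int_0^\infty\prod_j\mathcal M_{p_j}f_j(s)\,ds .$$

*(b) In particular, $\mathcal I(f,g)\le C\kappa\lambda^{-1}\int_0^\infty f^{**}g^{**}$ for real $A_1,A_2$. Conversely, let $A_1=A_2=I$ on $\mathbb R^2$. For all $f,g\in L^2$ there are $\tilde f,\tilde g$ with $\tilde f^*=f^*$, $\tilde g^*=g^*$ and*
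$$\mathcal I(\tilde f,\tilde g)\ge\frac1{12}\int_0^\infty f^{**}g^{**}.$$

Part (b) identifies all pairs of r.i. spaces on which the embedding holds for all real coefficients. It also gives, for instance, a dimension-free bound on $L^\infty\times L\log L$ when $|\Omega|\le1$. We do not claim a corresponding converse for complex coefficients.

**Method.** Earlier dimension-free proofs use one Bellman function that is convex with respect to all the matrices at once. We instead control the interaction of two solutions by a Caccioppoli-type inequality on level sets, which needs only ordinary ellipticity. Its test function is a single-scale analogue of the mixed term in the Nazarov–Treil function [NT]. The $p$-ellipticity is then used for one equation at a time.

For $n=2$ and time-independent coefficients, Theorem 1(a) could also be deduced from [CD2], by interpolating the forms $\iint\langle M\nabla u_1,\nabla u_2\rangle$ with $\|M\|_\infty\le1$. That route does not give the necessity, the multilinear results, or time-dependent coefficients.

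## 2. Energy estimates

It suffices to prove Theorems 2 and 3(a) for nonzero simple functions $f_j\in L^2$. Indeed, approximate each $f_j$ in $L^2$ by simple functions of modulus at most $|f_j|$. The solutions converge in $L^2(0,T;H^1)$ for every $T$. Along a subsequence, they and their gradients converge almost everywhere, and Fatou's lemma applies. In Sections 2 and 3, and in the proofs of those two theorems, the $f_j$ are such simple functions.

For a smooth real function $H(z,w)$ on $\mathbb C^2$, write $H_z=\partial_{\operatorname{Re}z}H+i\,\partial_{\operatorname{Im}z}H$, and define $H_w$ in the same way.

**Lemma 4.** *Let $H\ge0$ be smooth with bounded second derivatives. Suppose that $H(0,0)=0$ and $H_z(0,w)=H_w(z,0)=0$ for all $z,w$. Then for $u=u_i$, $v=u_k$ and every $T>0$,*
$$\int_0^T\!\!\int_\Omega\operatorname{Re}\Big(\big\langle A_i\nabla u,\nabla[H_z(u,v)]\big\rangle+\big\langle A_k\nabla v,\nabla[H_w(u,v)]\big\rangle\Big)\le\int_\Omega H(f_i,f_k). \tag{6}$$

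*Proof.* If $y\in V_i$ and $\tilde y\in V_k$, then
$$H_z(y,\tilde y)\in V_i,\qquad \|H_z(y,\tilde y)\|_{H^1}\le c_H\big(\|y\|_{H^1}+\|\tilde y\|_{H^1}\big).$$
For $y,\tilde y$ in the dense subspaces defining $V_i,V_k$, this follows from the chain rule, since $H_z(y,\tilde y)$ vanishes wherever $y$ does and is smooth if $y,\tilde y$ are. The general case follows by taking weak limits. Likewise $H_w(y,\tilde y)\in V_k$.

For $u\in C^1([0,T];V_i)$ and $v\in C^1([0,T];V_k)$ we have
$$\Big[\int_\Omega H(u,v)\Big]_{t=0}^{t=T}=\int_0^T\operatorname{Re}\big(\langle\partial_tu,H_z(u,v)\rangle+\langle\partial_tv,H_w(u,v)\rangle\big)\,dt.$$
The space $C^1([0,T];V_j)$ is dense in $L^2(0,T;V_j)\cap H^1(0,T;V_j^*)$, which embeds in $C([0,T];L^2)$; see [DL, Ch. XVIII].

Along approximating sequences, the time derivatives converge strongly. The functions $H_z(u,v)$ are bounded in $L^2(0,T;V_i)$ and converge in $L^2((0,T)\times\Omega)$, so they converge weakly in the former space. The same holds for $H_w(u,v)$ with $V_k$. The identity therefore holds for $u_i,u_k$. Insert the equations and use $H\ge0$ at time $T$. ∎

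The pointwise computation in the next lemma is the one behind functional dissipativity; compare [CM], [CD1] and [KS].

**Lemma 5.** *Write $A,u,f$ for $A_j,u_j,f_j$. Let $2\le p<\infty$ and $\Delta_p(A)\ge0$. Let $\omega:(0,\infty)\to(0,\infty)$ be such that $s^{2-p'}\omega(s)$ is nondecreasing and $s^{2-p}\omega(s)$ is nonincreasing. Then*
$$\Delta_p(A)\iint_{u\ne0}\omega(|u|)|\nabla u|^2\le2\int_{f\ne0}|f|^2\omega(|f|). \tag{7}$$
*If moreover $\omega=1$ on an open interval $J$, then*
$$\lambda\iint_{|u|\in J}|\nabla u|^2\le\int_{f\ne0}|f|^2\omega(|f|). \tag{8}$$

*Proof.* The function $y\mapsto\log\omega(e^y)$ is Lipschitz with slopes in $[p'-2,p-2]$, an interval containing $0$. Extend its restriction to $[-m,m]$ continuously by constants, and mollify at scale $1/m$. This produces smooth positive functions $\omega_m$, constant near $0$ and near $\infty$, such that $\omega_m\to\omega$ pointwise and
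$$r_m(s):=2+s\,\omega_m'(s)/\omega_m(s)\in[p',p].$$

Apply Lemma 4 to $H(z,w)=\int_0^{|z|}s\,\omega_m(s)\,ds$. Here $H_z=\omega_m(|z|)z$. Also $H\le|z|^2\omega_m(|z|)$, because $s\,\omega_m(s)$ is nondecreasing.

We have $\nabla u=0$ almost everywhere on $\{u=0\}$. Elsewhere put $\xi=\bar u\nabla u/|u|$ and $r=r_m(|u|)$. Since $\nabla|u|=\operatorname{Re}\xi$, the integrand in (6) equals
$$\omega_m(|u|)\,\frac r2\operatorname{Re}\big\langle A\xi,\ \xi+(1-2/r)\bar\xi\big\rangle\ \ge\ \tfrac12\Delta_p(A)\,\omega_m(|u|)|\nabla u|^2\ \ge\ 0 .$$
At a point where $|u|\in J$, we have $\omega_m(|u|)=1$ and $r=2$ for large $m$. The integrand is then at least $\lambda|\nabla u|^2$.

Let $m\to\infty$, using Fatou's lemma on the left and the simplicity of $f$ on the right. Then let $T\to\infty$. ∎

Define the *energy of $u_j$ at level $a>0$* by
$$E_j(a)=\big|\{|f_j|>a\}\big|+\frac\lambda{a^2}\iint_{a<|u_j|<5a}|\nabla u_j|^2 .$$

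**Lemma 6.** *Let $2\le p<\infty$ and $m_p(s)=\min\{s^p,s^{p'}\}$.*

*(i) If $\Delta_p(A_j)\ge0$, then $E_j(a)\le6\int_\Omega m_p(|f_j|/a)$.*

*(ii) If $\Delta_p(A_j)>0$ and $\Phi\in\mathcal Y_p$, then*
$$\int_0^\infty E_j(\Phi^{-1}(\sigma))\,d\sigma\le\Big(1+\frac{50\lambda}{\Delta_p(A_j)}\Big)\int_\Omega\Phi(|f_j|).$$

*Proof.* (i) Let $\omega(s)$ equal $(s/a)^{p-2}$ on $(0,a]$, equal $1$ on $[a,5a]$, and equal $(s/5a)^{p'-2}$ on $[5a,\infty)$. Then $s^2\omega(s)\le5a^2m_p(s/a)$. Apply (8), and note that $m_p(|f_j|/a)\ge1$ where $|f_j|>a$.

(ii) The first term of $E_j$ contributes exactly $\int\Phi(|f_j|)$. If $a=\Phi^{-1}(\sigma)$ and $a<|u_j|<5a$, then $\sigma<\Phi(|u_j|)$ and $a^{-2}<25|u_j|^{-2}$. By Tonelli's theorem, the second term contributes at most
$$25\lambda\iint_{u_j\ne0}\frac{\Phi(|u_j|)}{|u_j|^2}|\nabla u_j|^2.$$
Apply (7) with $\omega(s)=\Phi(s)/s^2$. ∎

## 3. Decoupling the solutions

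This section uses only ordinary ellipticity.

**Lemma 7.** *For $i\ne k$ and $a,b>0$,*
$$\frac\lambda{a^2}\iint_{|u_i|\le4a,\ |u_k|\ge2b}|\nabla u_i|^2\le C\kappa^2\big(E_i(a)+E_k(b)\big).$$

*Proof.* Dividing $f_i$ by $a$ and $f_k$ by $b$, we may assume $a=b=1$. Write $u=u_i$ and $v=u_k$. Fix two smooth functions on $\mathbb C$:

- $\theta\ge0$, supported in $\{|z|<5\}$, with $\theta(z)=|z|^2$ for $|z|\le4$;
- $0\le\eta\le1$, with $\eta(w)=0$ for $|w|\le1$ and $\eta(w)=1$ for $|w|\ge2$.

The function $H(z,w)=\theta(z)\eta(w)^2$ satisfies the hypotheses of Lemma 4. Put
$$U=\eta(v)|\nabla u|\mathbf 1_{\{|u|\le4\}},\qquad Y=|\nabla u|\mathbf 1_{\{4<|u|<5\}},\qquad Z=|\nabla v|\mathbf 1_{\{1<|v|<2\}}.$$
Expand the integrand of (6) by the chain rule. There are three kinds of terms.

1. The term with two derivatives on $\theta$ equals $2\eta(v)^2\operatorname{Re}\langle A_i\nabla u,\nabla u\rangle$ where $|u|\le4$. It is therefore at least $2\lambda U^2-C\Lambda Y^2$ everywhere.
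2. The terms with one derivative on $\theta$ and one on $\eta^2$ contain a factor $\eta(v)$. Their modulus is at most $C\Lambda(U+Y)Z$.
3. The term with two derivatives on $\eta^2$ has modulus at most $C\Lambda Z^2$.

Since $C\Lambda UZ\le\lambda U^2+C^2\kappa^2\lambda Z^2$, the integrand is at least $\lambda U^2-C\kappa^2\lambda(Y^2+Z^2)$. Also $H(f_i,f_k)\le C\mathbf 1_{\{|f_k|>1\}}$. Letting $T\to\infty$ in (6) gives
$$\lambda\iint U^2\le C\,|\{|f_k|>1\}|+C\kappa^2\lambda\iint(Y^2+Z^2)\le C\kappa^2\big(E_i(1)+E_k(1)\big).$$
Finally, $U=|\nabla u|$ on $\{|u|\le4,\ |v|\ge2\}$. ∎

**Proposition 8.** *Let $a_1,\dots,a_n$ be increasing bijections of $(0,\infty)$ with $a_j(2\sigma)\le2a_j(\sigma)$. Then*
$$\mathcal I(f_1,\dots,f_n)\le\frac{C_nK}\lambda\int_0^\infty\Big(\prod_ja_j(\sigma)\Big)\sum_jE_j(a_j(\sigma))\,\frac{d\sigma}\sigma .$$

*Proof.* Let $\rho_\sigma=\max_j|u_j|/a_j(\sigma)$ and $S_\sigma=\{(t,x):2\le\rho_\sigma\le4\}$.

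Consider a point where $u_1\ne0$. There $\rho_\sigma$ decreases continuously from $\infty$ to $0$, so it equals $4$ at some $\sigma_0$. The point then belongs to $S_\sigma$ for all $\sigma\in[\sigma_0,2\sigma_0]$. Since $\nabla u_1=0$ almost everywhere on $\{u_1=0\}$, we obtain
$$\mathcal I\le\frac1{\log2}\int_0^\infty\Big(\iint_{S_\sigma}|\nabla u_1||\nabla u_2||u_3|\cdots|u_n|\Big)\frac{d\sigma}\sigma. \tag{9}$$

Fix $\sigma$, and abbreviate $a_j=a_j(\sigma)$ and $E=\sum_jE_j(a_j)$. The sets $S_{\sigma,k}=S_\sigma\cap\{|u_k|\ge2a_k\}$, $1\le k\le n$, cover $S_\sigma$. On each of them $|u_j|\le4a_j$ for all $j$. The definition of $E_k$ and Lemma 7 give
$$\frac\lambda{a_i^2}\iint_{S_{\sigma,k}}|\nabla u_i|^2\le\begin{cases}E,&i=k,\\ C\kappa^2E,&i\ne k.\end{cases}$$
Apply the Cauchy–Schwarz inequality with $i=1$ and $i=2$. When $n=2$, one of these indices equals $k$. Hence in all cases
$$\iint_{S_{\sigma,k}}|\nabla u_1||\nabla u_2||u_3|\cdots|u_n|\le C\,4^{n-2}\,\frac K\lambda\,a_1\cdots a_n\,E .$$
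Sum over $k$ and insert the result in (9). ∎

## 4. Proofs of the upper bounds

**Proof of Theorem 2.** The functions $a_j=\Phi_j^{-1}$ are concave and vanish at $0$, so Proposition 8 applies. Together with Lemma 6(ii), it gives
$$\mathcal I\le\frac{C_n\Gamma K}\lambda\Big(1+\frac{50\lambda}\delta\Big)\sum_j\int_\Omega\Phi_j(|f_j|).$$
Since $\delta\le\lambda$, this is the first assertion. The second follows by applying it to the functions $f_j/\|f_j\|_{\Phi_j}$. ∎

**Proof of Theorem 3(a).** Suppose first that all $p_j$ are finite. The function $\nu_j(a)=\int_\Omega m_{p_j}(|f_j|/a)$ is a decreasing bijection of $(0,\infty)$, and $\nu_j(2a)\le\nu_j(a)/2$. Hence $a_j(\sigma)=\nu_j^{-1}(1/\sigma)$ is admissible in Proposition 8. By Lemma 6(i), $E_j(a_j(\sigma))\le6/\sigma$. Substituting $s=1/\sigma$ gives
$$\mathcal I\le\frac{C_nK}\lambda\int_0^\infty\prod_j\nu_j^{-1}(s)\,ds .$$

Write $a=\mathcal M_{p_j}f_j(s)=\beta_1+\beta_2$, where $\beta_1,\beta_2$ are the two summands in the definition. Then
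$$\nu_j(a)\le\int_0^s(f_j^*/a)^{p_j'}+\int_s^\infty(f_j^*/a)^{p_j}=s\big[(\beta_1/a)^{p_j'}+(\beta_2/a)^{p_j}\big]\le s.$$
Thus $\nu_j^{-1}(s)\le\mathcal M_{p_j}f_j(s)$, which proves the claim.

Now allow infinite exponents. We have $\mathcal M_{p_j}f_j(s)\ge c\,s^{-1/p_j}$ near $0$, for some $c>0$. So we may assume $\sum1/p_j<1$, since otherwise the right side is infinite. Replace each infinite $p_j$ by a finite $P$ so large that this inequality persists. Then also $\sum1/p_j'>1$, and the finite case applies.

If $|f|\le M$ and $|\{f\ne0\}|\le\mu$, then
$$\mathcal M_pf(s)\le2M\min\{(\mu/s)^{1/p},(\mu/s)^{1/p'}\}.$$
This majorant is nonincreasing in $p\ge2$, and the product of the $n$ majorants is integrable. For simple $f$ we have $\mathcal M_Pf\to\mathcal M_\infty f$ pointwise as $P\to\infty$. Dominated convergence finishes the proof. ∎

**Proof of Theorem 1(a).** Since $\Delta_\infty\le0$, the hypothesis forces $p_X<\infty$. By Lipschitz continuity there is a finite $p>p_X$ with $\Delta_p(A_j)\ge0$ for $j=1,2$. It depends only on $p_X$, $\Lambda$ and $\min_j\Delta_{p_X}(A_j)$.

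Splitting both integrals in $\mathcal M_p$ dyadically gives
$$\mathcal M_pf(s)\le\sum_{k\ge1}2^{-k/p'}f^*(2^{-k}s)+\sum_{k\ge0}2^{k/p}f^*(2^ks).$$
Therefore
$$\|\mathcal M_pf\|_X\le\Big(\sum_{k\ge1}2^{-k/p'}h_X(2^k)+\sum_{k\ge0}2^{k/p}h_X(2^{-k})\Big)\|f\|_X .$$
Both series converge, because $\overline\alpha_X<1/p'$ and $\underline\alpha_X>1/p$.

We have $\underline\alpha_{X'}=1-\overline\alpha_X$ and $\overline\alpha_{X'}=1-\underline\alpha_X$ by [BS, Ch. 3, §5]. So $p_{X'}=p_X$, and $\mathcal M_p$ is also bounded on $X'$. Now apply Theorem 3(a) and Hölder's inequality for $X$ and $X'$. ∎

The same proof bounds $\mathcal I$ on $X_1\times\dots\times X_n$ whenever $\int|F_1\cdots F_n|\le\prod\|F_j\|_{X_j}$ and each $A_j$ is $p_{X_j}$-elliptic.

## 5. Lower bounds

We use the following identity twice. For $b=\alpha+iy$ with $\alpha,y$ real,
$$b(1-b)=\alpha(1-\alpha)+y^2+iy(1-2\alpha).$$
Let $0<\alpha<1$ and $\psi=\arccos|1-2\alpha|$, so that $\sin\psi=2\sqrt{\alpha(1-\alpha)}$. For a suitable choice of sign in $y=\pm\sqrt{\alpha(1-\alpha)}$, we obtain
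$$|b|^2=\alpha,\qquad |b(1-b)|=|y|,\qquad \operatorname{Re}\big[e^{i\phi}b(1-b)\big]=|y|\sin(\psi-|\phi|). \tag{10}$$

### 5.1. Proof of Theorem 1(b)

Exchanging $f$ and $g$ replaces $(X,\phi)$ by $(X',-\phi)$, because $X''=X$. We may therefore assume that $\alpha:=\underline\alpha_X$ equals $1/p_X$. Suppose that $N=\liminf N_d$ is finite. It suffices to show that
$$1\le2N\max\{\sin(\psi-|\phi|),0\}. \tag{11}$$

**Step 1: a resolvent bound.** Let $L=-e^{i\phi}\operatorname{div}\nabla$, let $\operatorname{Re}z\ge0$, and let $h,g\in C_c^\infty(\mathbb R^d)$. Take $f_1=(L+z)h$ and $f_2=g$. By Plancherel's theorem,
$$2e^{i\phi}\iint e^{-2zt}\langle\nabla u_1,\nabla u_2\rangle=\int\frac{e^{i\phi}|\xi|^2}{z+e^{i\phi}|\xi|^2}\,\widehat{f_1}\,\overline{\widehat g}\,d\xi=\int Lh\,\bar g .$$
Thus $|\int Lh\,\bar g|\le2N_d\|(L+z)h\|_X\|g\|_{X'}$. Truncation and mollification do not increase the $X'$-norm, so test functions $g$ suffice to compute $\|Lh\|_X$. Hence
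$$\|Lh\|_X\le2N_d\|(L+z)h\|_X .$$

**Step 2: the limit $d\to\infty$.** Let $v_d$ be the volume of the unit ball. The map $x\mapsto s=v_d|x|^d$ is measure preserving. For $h(x)=G(s)$ with $G\in C_c^\infty(0,\infty)$,
$$Lh=-e^{i\phi}d^2v_d^{2/d}\,\big(s^{2-2/d}G'\big)' .$$
The positive factor $d^2v_d^{2/d}$ can be absorbed by rescaling $z$. As $d\to\infty$, the functions $(s^{2-2/d}G')'$ converge to $(s^2G')'$ uniformly, with supports in a fixed compact set. They therefore converge in $X$.

Put $\mathsf D=s\,\partial_s$ and $\mathcal L=-e^{i\phi}(\mathsf D^2+\mathsf D)$. We conclude that
$$\|\mathcal LG\|_X\le2N\|(\mathcal L+z)G\|_X\qquad\big(G\in C_c^\infty(0,\infty),\ \operatorname{Re}z\ge0\big). \tag{12}$$

**Step 3: approximate eigenfunctions.** Put $U_\tau F(s)=e^{\alpha\tau}F(e^\tau s)$. The norm of $U_\tau$ on $X$ is $e^{\alpha\tau}h_X(e^{-\tau})$. It is $e^{o(\tau)}$ as $\tau\to+\infty$. It is at most $e$ for $-1\le\tau\le0$, since $h_X(t)\le\max\{1,t\}$.

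Boyd's theorem [BS, Ch. 3, Theorem 5.15] states that, for $0\le a<1$, the operator
$$Q_aF(s)=s^{-a}\int_s^\infty t^{a-1}F(t)\,dt$$
is bounded on $X$ if and only if $a<\underline\alpha_X$. So $Q_\alpha=\int_0^\infty U_\tau\,d\tau$ is unbounded on $X$.

Fix $m\ge1$. By the Fatou property of $X$, there are a bounded $F\ge0$ with compact support in $(0,\infty)$ and $\|F\|_X=1$, a number $0<\varepsilon<1/m$, and $T>0$ such that
$$\Big\|\int_0^Te^{-\varepsilon\tau}U_\tau F\,d\tau\Big\|_X\ge m .$$
Enlarge $T$ so that $e^{-\varepsilon\tau}\|U_\tau\|\le1$ for $\tau\ge T$. Choose $0\le\chi\in C_c^\infty(-1,T+1)$ with $\chi=1$ on $[0,T]$ and $|\chi'|,|\chi''|\le C$. Set
$$R=\int_{\mathbb R}\chi(\tau)e^{-\varepsilon\tau}U_\tau F\,d\tau .$$
Then $\|R\|_X\ge m$. In the variable $\log s$, the function $R$ is a convolution with a smooth compactly supported kernel. Hence $R\in C_c^\infty(0,\infty)$ and
$$(\mathsf D+\alpha)^lR=(-1)^l\int_{\mathbb R}\big(\chi(\tau)e^{-\varepsilon\tau}\big)^{(l)}U_\tau F\,d\tau,\qquad l=1,2 .$$
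The terms containing a derivative of $\chi$ are supported in $[-1,0]\cup[T,T+1]$. Minkowski's inequality therefore gives
$$\|(\mathsf D+\alpha)^lR\|_X\le\varepsilon^l\|R\|_X+C\le C\|R\|_X/m .$$

Let $y\in\mathbb R$, $b=\alpha+iy$ and $\zeta=e^{i\phi}b(1-b)$. Put $G_m=s^{-iy}R/\|R\|_X$. Then $\|G_m\|_X=1$ and $\|(\mathsf D+b)^lG_m\|_X\le C/m$ for $l=1,2$. Since
$$\mathcal L-\zeta=-e^{i\phi}\big[(\mathsf D+b)^2+(1-2b)(\mathsf D+b)\big],$$
we have $\|(\mathcal L-\zeta)G_m\|_X\to0$ as $m\to\infty$.

**Step 4: conclusion.** Inserting $G_m$ in (12) gives $|\zeta|\le2N|\zeta+z|$ whenever $\operatorname{Re}z\ge0$. Minimizing over $z$ yields
$$|\zeta|\le2N\max\{\operatorname{Re}\zeta,0\}.$$
If $\alpha>0$, then (11) follows from (10). If $\alpha=0$, then $\psi=0$ and $\zeta=e^{i\phi}(y^2+iy)$. As $y\to0$ from the appropriate side, $\operatorname{Re}\zeta/|\zeta|\to-\sin|\phi|$, and (11) follows again. ∎

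### 5.2. Sharpness of the multilinear hypotheses

**Proposition 9.** *Let $1<r_j<\infty$ with $\sum1/r_j=1$. On $\mathbb R^d$ let $A_j=c_jI$, where $c_j=|c_j|e^{i\phi_j}\neq0$ and $|\phi_j|<\pi/2$. Put*
$$\psi_j=\arccos|1-2/r_j|,\qquad \gamma=\sum_j|c_j|\,(r_jr_j')^{-1/2}\sin(\psi_j-|\phi_j|).$$
*Let $N_d$ be the best constant in $\mathcal I\le N_d\prod\|f_j\|_{r_j}$. If $\gamma\le0$, then $N_d\to\infty$. If $\gamma>0$, then $\liminf N_d\ge(r_1r_2)^{-1/2}/\gamma$.*

The $j$-th summand of $\gamma$ has the sign of $\Delta_{r_j}(A_j)$. So there is no dimension-free bound if all the numbers $\Delta_{r_j}(A_j)$ vanish. There is also none if any one of them is negative and the other matrices are sufficiently small positive multiples of $I$.

*Proof.* Take $f_j(x)=e^{-b_j|x|^2/4}$, with $b_j$ chosen as in (10) for $\alpha=1/r_j$ and $\phi=\phi_j$. Then $\prod\|f_j\|_{r_j}=(4\pi)^{d/2}$ and
$$u_j=(1+c_jb_jt)^{-d/2}e^{-b_j(t)|x|^2/4},\qquad b_j(t)=(b_j^{-1}+c_jt)^{-1}.$$
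Put $\beta(t)=\sum\operatorname{Re}b_j(t)>0$ and $w(t)=\beta(t)\prod|1+c_jb_jt|$. Gaussian integration gives
$$N_d\ge\int_0^\infty\frac d2\,\frac{|b_1(t)b_2(t)|}{\beta(t)}\,w(t)^{-d/2}\,dt .$$
We have $\beta(0)=w(0)=1$. By (10), $w'(0)=\sum\operatorname{Re}[c_jb_j(1-b_j)]=\gamma$. Substituting $t=2\tau/d$ and applying Fatou's lemma, we get
$$\liminf_{d\to\infty}N_d\ge(r_1r_2)^{-1/2}\int_0^\infty e^{-\gamma\tau}\,d\tau .\qquad∎$$

### 5.3. Proof of Theorem 3(b)

The upper bound follows from part (a), since $\mathcal M_\infty f\le2f^{**}$.

For the converse, identify $\mathbb R^2$ with $\mathbb C$. Let $\mathcal B$ be the Beurling transform, the Fourier multiplier with symbol $\bar\xi/\xi$. As in [PV], Plancherel's theorem gives
$$\int f_1\bar f_2=2\iint\langle\nabla u_1,\nabla u_2\rangle,\qquad \int\mathcal Bf_1\,\bar f_2=8\iint\partial u_1\,\overline{\bar\partial u_2}.$$
Since $|\partial u|,|\bar\partial u|\le|\nabla u|/\sqrt2$, these two quantities have modulus at most $2\mathcal I(f_1,f_2)$ and $4\mathcal I(f_1,f_2)$, respectively.

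Put $F(z)=f^*(\pi|z|^2)$, $G(z)=g^*(\pi|z|^2)$ and $\vartheta(z)=\bar z/z$. The classical formula $\mathcal B\mathbf 1_{\{|z|<r\}}=-r^2z^{-2}\mathbf 1_{\{|z|>r\}}$ gives, by linearity and $L^2$-approximation,
$$\mathcal BF(z)=\vartheta(z)\,(f^*-f^{**})(\pi|z|^2).$$
Consequently,
$$\int f^*g^*\le2\mathcal I(F,G),\qquad \int(f^{**}-f^*)g^*\le4\mathcal I(F,\vartheta G),\qquad \int f^*(g^{**}-g^*)\le4\mathcal I(\vartheta F,G).$$
By Tonelli's theorem, $\int f^{**}g^{**}=\int f^{**}g^*+\int f^*g^{**}$. Hence
$$\int_0^\infty f^{**}g^{**}\le4\big[\mathcal I(F,G)+\mathcal I(F,\vartheta G)+\mathcal I(\vartheta F,G)\big].$$
One of these three pairs is the required $(\tilde f,\tilde g)$. ∎

### 5.4. A remark on the boundary conditions

The assumption that the $V_j$ belong to the same family cannot be dropped from (5). Let $\Omega$ be the union of the open cubes of a grid in $\mathbb R^d$. Take $V_1=V_2=W_\emptyset=H^1(\mathbb R^d)$ and $V_3=\widetilde W_\emptyset=H^1(\Omega)$. Any $f_3$ that is constant on each cube is then a stationary solution.

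If (5) held in this situation, then refining the grid and using duality would bound $f\mapsto(\int_0^\infty|\nabla T_t^Af|^2dt)^{1/2}$ on $L^p(\mathbb R^d)$ for every real elliptic $A$ and every $2<p<\infty$. This is false by a result of Auscher; see [CDKS, §1.7.2].

## References

[AHM] P. Auscher, S. Hofmann, J. M. Martell, *Vertical versus conical square functions*, Trans. Amer. Math. Soc. 364 (2012).

[AMP] P. Auscher, S. Monniaux, P. Portal, *On existence and uniqueness for non-autonomous parabolic Cauchy problems with rough coefficients*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019).

[B] D. W. Boyd, *Indices for the Orlicz spaces*, Pacific J. Math. 38 (1971).

[BS] C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.

[CD1] A. Carbonaro, O. Dragičević, *Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients*, J. Eur. Math. Soc. 22 (2020), 3175–3221.

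[CD2] A. Carbonaro, O. Dragičević, *Bilinear embedding for divergence-form operators with complex coefficients on irregular domains*, Calc. Var. Partial Differential Equations 59 (2020), no. 104.

[CDKS] A. Carbonaro, O. Dragičević, V. Kovač, K. A. Škreb, *Trilinear embedding for divergence-form operators with complex coefficients*, Adv. Math. (2023); arXiv:2101.11694.

[CM] A. Cialdea, V. Maz'ya, *Criterion for the functional dissipativity of second order differential operators with complex coefficients*, Nonlinear Anal. 206 (2021), 112215.

[DL] R. Dautray, J.-L. Lions, *Mathematical Analysis and Numerical Methods for Science and Technology*, vol. 5, Springer, 1992.

[DV] O. Dragičević, A. Volberg, *Bilinear embedding for real elliptic differential operators in divergence form with potentials*, J. Funct. Anal. 261 (2011), 2816–2828.

[KS] V. Kovač, K. A. Škreb, *Bilinear embedding in Orlicz spaces for divergence-form operators with complex coefficients*, arXiv:2110.15812.

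[MP] L. L. Morelato, A. Poggio, *Bilinear embedding for divergence-form operators with first-order terms and negative potentials*, arXiv:2605.14699 (2026).

[NT] F. Nazarov, S. Treil, *The hunt for a Bellman function*, Algebra i Analiz 8 (1996), 32–162.

[PV] S. Petermichl, A. Volberg, *Heating of the Ahlfors–Beurling operator: weakly quasiregular maps on the plane are quasiregular*, Duke Math. J. 112 (2002), 281–305.
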